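\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\kk}{\Bbbk}
\newcommand{\kb}{\overline{\Bbbk}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Finite subgroups of maximal rank in real Cremona groups}
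\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study faithful actions of $(\ZZ/d\ZZ)^n$, $d\geq 3$, on real rationally connected varieties of arbitrary dimension $n$. Suppose that $d$ is divisible by $4$, or that the action has a complex fixed point. Then the variety is rational over $\CC$, and it is toric if it is Fano. Every finite subgroup of $\Cr_n(\RR)$ containing such a group is an extension of a finite subgroup of $\GL_n(\ZZ)$ by an abelian group of rank $n$. We also improve, over $\RR$, the Koll\'ar--Zhuang bound for $p$-groups of odd order.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{Cremona group} $\Cr_n(\kk)$ of a field $\kk$ consists of the birational self-maps of $\PP^n_\kk$. Its finite subgroups are studied by letting them act biregularly on a projective model and running the equivariant minimal model program. From dimension three on, this leads to the wider class of rationally connected varieties.

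The finite subgroups of $\Cr_2(\CC)$ were described by I.~Dolgachev and V.~Iskovskikh \cite{DI}. Over $\RR$ the answer is shorter. E.~Yasinsky \cite{Y16} showed that a subgroup of odd order in $\Cr_2(\RR)$ is either abelian of rank at most $2$, or an extension of $\ZZ/3\ZZ$ by such a group. The non-cyclic ones act on two toric surfaces, $\PP^1\times\PP^1$ and a sextic del Pezzo surface, whose torus is $\SO_2\times\SO_2$. Groups of even order are treated in \cite{Y22}. In dimension three, the simple subgroups of $\Cr_3(\RR)$ are studied in \cite{CPP}, and the abelian subgroups of $\Cr_3(\CC)$ are classified in \cite{Log}.

In arbitrary dimension there is no classification of Fano varieties to rely on. Yu.~Prokhorov and C.~Shramov \cite{PS} derived the Jordan property of $\Cr_n(\CC)$ from the boundedness of Fano varieties, proved by C.~Birkar \cite{Bir}. Also using boundedness, J.~Xu \cite{Xu18} proved that a rationally connected $n$-fold with a faithful action of $(\ZZ/p\ZZ)^n$ is rational when the prime $p$ is large in terms of $n$. J.~Moraga \cite{Mor} proved that an $n$-fold of Fano type with a faithful action of $(\ZZ/d\ZZ)^n$ is equivariantly birational to a toric variety when $d$ is large in terms of $n$. Over $\CC$ a dependence on $n$ is unavoidable: the Fermat hypersurface of degree $d$ in $\PP^{n+1}$ is a Fano variety for all $d\leq n+1$.

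We show that over $\RR$ the dependence on $n$ disappears, and that the toric picture of \cite{Y16} holds in every dimension. Let $X$ be a real rationally connected variety of dimension $n$. We consider subgroups $\mathcal H\cong(\ZZ/d\ZZ)^n$ of $\Bir(X)$, with $d\geq3$, that satisfy \emph{at least one} of the following conditions:
\begin{itemize}
\item[(a)] $d$ is divisible by $4$;
\item[(b)] $d$ has a prime factor greater than $n+1$;
\item[(c)] $\mathcal H$ fixes a complex point on some smooth projective model of $X$ on which it acts biregularly.
\end{itemize}
We call them \emph{subgroups of maximal rank}. The first theorem describes the finite groups that contain one. The subgroup $\mathcal H$ is not assumed to be normal.

\begin{thm}\label{thm:main}
Let $X$ be a smooth projective real rationally connected variety of dimension $n$, and let $G\subset\Bir(X)$ be a finite group containing a subgroup $\mathcal H$ of maximal rank.
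\begin{enumerate}
\item The variety $X_\CC$ is rational. If $G$ is abelian, then its action on $X_\CC$ is birational to a diagonal action on $\PP^n_\CC$.
\item Suppose that $X(\RR)\neq\varnothing$, for example that $G\subset\Cr_n(\RR)$. Then there is an exact sequence
\[
1\longrightarrow A\longrightarrow G\longrightarrow\GL_n(\ZZ),
\]
where $A$ is abelian, contains $\mathcal H$, and is generated by $n$ elements. Moreover, $G$ preserves a tower of rational fibrations
\[
X=X_s\dashrightarrow X_{s-1}\dashrightarrow\dots\dashrightarrow X_0=\Spec\RR
\]
whose generic fibres are birational to torsors under tori $(\SO_2)^{m_j}$, and $G$ normalizes these tori.
\end{enumerate}
\end{thm}

For Fano varieties the conclusion is biregular, with no assumption on the Picard rank.

\begin{thm}\label{thm:fano}
Let $X$ be a real Fano variety of dimension $n$ with canonical singularities, and let $\mathcal H\subset\Aut(X)$ be a subgroup of maximal rank. Then $X$ is toric: the torus $(\SO_2)^n$ acts on $X$ faithfully with an open orbit, and $\mathcal H$ is its $d$-torsion subgroup.
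\end{thm}

The last result concerns arbitrary $p$-groups of odd order. J.~Koll\'ar and Z.~Zhuang \cite{KZ}, building on O.~Haution's fixed point theorems \cite{Hau}, proved that an abelian $p$-group acting faithfully on a rationally connected $n$-fold has rank at most $n+\lfloor n/(p-1)\rfloor$. Over $\CC$ this is sharp, so the rank is bounded by $n$ exactly in the range $p>n+1$ treated in \cite{Xu20}.

\begin{thm}\label{thm:rank}
Let $p$ be an odd prime. A finite $p$-group of birational automorphisms of a real rationally connected $n$-fold can be generated by
\[
\max\Big\{n,\ n+\Big\lfloor\frac{n}{p-1}\Big\rfloor-1\Big\}
\]
elements. In particular, an abelian group of odd order whose prime divisors are all at least $(n+3)/2$ embeds in $\Cr_n(\RR)$ if and only if it embeds in $\SO_2(\RR)^n$.
\end{thm}

\begin{rem}
Theorems \ref{thm:main} and \ref{thm:fano} fail for $d=2$, and every finite subgroup of $\GL_n(\ZZ)$ occurs as $G/A$. Theorem \ref{thm:fano} also fails for $d=3$ without a fixed point; see Section \ref{sec:examples}. We do not know whether the bound $n$ holds in Theorem \ref{thm:rank} for all odd $p$. The first case that we leave open is whether $(\ZZ/3\ZZ)^5$ embeds in $\Cr_4(\RR)$.
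\end{rem}

The proofs use neither boundedness nor any classification of Fano varieties. Section \ref{sec:prelim} collects the results that we quote. In Section \ref{sec:fixed} we show that (a) and (b) produce fixed points. In Section \ref{sec:mirrors} we prove that a fixed point makes $K_X+D$ pseudo-effective, where $D$ is a sum of divisors fixed pointwise by elements of the group. In Section \ref{sec:cb} we show that such a divisor cannot meet its complex conjugate in codimension two. This produces conic bundles and settles the abelian case. Section \ref{sec:fano} treats Fano varieties, Section \ref{sec:general} completes the proof of Theorem \ref{thm:main}, and Section \ref{sec:examples} contains examples.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\kk$ is a field containing $\RR$ but not $i=\sqrt{-1}$. The fields we need are $\RR$ and the function fields of real varieties. Put $\Gamma=\Gal(\kb/\kk)$. An element of $\Gamma$ fixes every root of unity if it fixes $i$, and inverts every root of unity otherwise. The letter $q$ denotes $4$ or an odd prime.

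Varieties are geometrically integral, and rational connectedness is understood over $\kb$. A \emph{Fano variety} is a projective variety with canonical singularities and ample anticanonical class. Such varieties are rationally connected \cite{Zha}. Resolution of singularities can be performed equivariantly for any algebraic group, without changing the smooth locus. In particular, a finite subgroup $G\subset\Bir(X)$ acts biregularly on a smooth projective model of $X$. We call this a \emph{smooth $G$-model}.

\subsection{The minimal model program}

A birational map is a \emph{birational contraction} if its inverse contracts no divisor. A $G$-variety is \emph{$G\QQ$-factorial} if every $G$-invariant Weil divisor defined over $\kk$ is $\QQ$-Cartier. Every projective klt $G$-variety has a small equivariant $G\QQ$-factorial modification. For this fact and the next theorem see \cite[Corollaries 1.4.3 and 1.3.3]{BCHM}, and \cite{Pro} for group actions and non-closed fields.

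\begin{thm}\label{thm:mmp}
Let $G$ be a finite group and $X\to Z$ a morphism of projective $G$-varieties, with $X$ normal and $G\QQ$-factorial. Let $\Delta$ be an invariant boundary such that $(X,\Delta)$ is klt and $K_X+\Delta$ is not pseudo-effective over $Z$. Then there are an equivariant birational contraction $X\dashrightarrow X'$ and an equivariant contraction $f\colon X'\to Y$, both over $Z$, with the following properties: $\dim Y<\dim X$, the variety $X'$ is $G\QQ$-factorial, the invariant Picard number of $f$ is $1$, and $-(K_{X'}+\Delta')$ is $f$-ample. If $X$ is smooth and $\Delta=0$, then $X'$ is terminal.
\end{thm}

We call $f$ a \emph{Mori fibration}. We also need the vanishing theorem of Ambro and Fujino, see \cite[Theorem 4.4]{Amb} or \cite[Theorem 6.3.5]{Fuj}.

\begin{thm}\label{thm:vanishing}
Let $(X,D)$ be a log canonical pair over $\kb$, and let $\varphi\colon X\to W$ be a projective morphism such that $-(K_X+D)$ is $\varphi$-ample. Let $S$ be a union of log canonical centres with its reduced structure. Then $R^1\varphi_*\mathcal I_S=0$.
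\end{thm}

\subsection{Fixed points}

Parts (1) and (2) below are due to Koll\'ar and Szab\'o \cite[Propositions A.2 and A.4]{RY}. Part (3) is \cite[Proposition 8]{KZ}.

\begin{thm}\label{thm:fixed}
Let $A$ be a finite abelian group, and let $X$, $Y$ be projective $A$-varieties over $\kb$.
\begin{enumerate}
\item If $A$ has a smooth fixed point on $X$ and there is an equivariant rational map $X\dashrightarrow Y$, then $A$ has a fixed point on $Y$.
\item If $A$ is a $p$-group with a smooth fixed point on $Y$, and there is an equivariant dominant generically finite map $X\dashrightarrow Y$ of degree prime to $p$, then $A$ has a fixed point on $X$.
\item If $A$ is a $p$-group and $X$ is smooth and rationally connected of dimension $n$, then a subgroup of index at most $p^{\lfloor n/(p-1)\rfloor}$ has a fixed point on $X$.
\end{enumerate}
\end{thm}

\begin{mydef}
Let $\dim X=n$. A subgroup $H\subset\Bir(X)$ is \emph{toral} if $H\cong(\ZZ/q\ZZ)^n$ and $H$ fixes a $\kb$-point on a smooth $H$-model of $X$. By Theorem \ref{thm:fixed}(1), the choice of the model does not matter.
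\end{mydef}

\begin{mydef}
Let a finite abelian group $A$ act faithfully on a normal variety $X$. A \emph{mirror} of $A$ is a prime divisor on $X_{\kb}$ fixed pointwise by an element of $A$ of order $q$.
\end{mydef}

Such an element acts on the normal line at a general point of the mirror by a primitive $q$-th root of unity. We call this its \emph{eigenvalue} along the mirror.

\section{Existence of fixed points}\label{sec:fixed}

The next proposition is specific to real varieties. Its proof is a parity argument in the spirit of the degree formulas for $\chi(\mathcal O_X)$.

\begin{prop}\label{prop:four}
Let $H\cong(\ZZ/4\ZZ)^n$ act faithfully on a smooth projective real rationally connected variety $X$ of dimension $n$. Then $H$ fixes a complex point of $X$.
\end{prop}

\begin{proof}
Let $\chi_1,\dots,\chi_n$ be a basis of the character group of $H$. By the normal basis theorem there are nonzero eigenfunctions $v_j\in\CC(X)$ with characters $\chi_j$. The function $u_j=v_j/\overline{v}_j$ has character $\chi_j^2$ and satisfies $u_j\overline u_j=1$. It therefore defines a real rational map from $X/2H$ to the circle $x^2+y^2=1$. Identify the projective closure of the circle with $\PP^1_\RR$, so that the rotation by $\pi$ becomes $t\mapsto-1/t$.

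On a suitable smooth $(H/2H)$-model $Y$ of $X/2H$ we obtain a real morphism
\[
\psi\colon Y\to(\PP^1_\RR)^n.
\]
It is equivariant, where the $j$-th generator $\tau_j$ of $H/2H$ acts by $t\mapsto-1/t$ on the $j$-th factor and trivially on the others.

Let $L_j$ be the pull-back of $\mathcal O(1)$ from the $j$-th factor, and put $L_I=\bigotimes_{j\in I}L_j$ for $I\subset\{1,\dots,n\}$. The map $t\mapsto -1/t$ is given by a real matrix with square $-1$. Hence, for $j\in I$, the involution $\tau_j$ lifts to an automorphism of $L_I$ with square $-1$. So for $I\neq\varnothing$ the real vector spaces $H^r(Y,L_I)$ carry complex structures, and $\chi(Y,L_I)$ is even. As $Y$ is rationally connected, we get
\[
(L_1\cdots L_n)=\sum_I(-1)^{n-|I|}\chi(Y,L_I)\equiv\chi(Y,\mathcal O_Y)=1\pmod 2.
\]
Thus $\psi$ is dominant of odd degree.

The group $H/2H$ fixes the point $(i,\dots,i)$. By parts (2) and (1) of Theorem \ref{thm:fixed}, it has a fixed point on $Y_\CC$, and then on $X_\CC/2H$. The stabilizer of a point of $X_\CC$ above this point surjects onto $H/2H$, so it equals $H$.
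\end{proof}

\begin{cor}\label{cor:toral}
Every subgroup $\mathcal H$ of maximal rank contains a toral subgroup $H$, for a suitable $q$.
\end{cor}

\begin{proof}
Take for $H$ the $q$-torsion of $\mathcal H$. In case (a) put $q=4$ and use Proposition \ref{prop:four}. In case (b) let $q>n+1$ be a prime factor of $d$ and use Theorem \ref{thm:fixed}(3). In case (c) note that $d\geq3$ is divisible by $4$ or by an odd prime.
\end{proof}

\section{The divisor of mirrors}\label{sec:mirrors}

In this section we work over $\kb$. We follow the strata of a boundary through a minimal model program, as is done for dual complexes in \cite{dFKX}.

\begin{prop}\label{prop:psef}
Let $X$ be a smooth projective variety of dimension $n\geq1$, let $H\subset\Aut(X)$ be toral, and let $D$ be the sum of the mirrors of $H$. Then $D$ has simple normal crossings and $K_X+D$ is pseudo-effective.
\end{prop}

\begin{proof}
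The stabilizer of any point acts diagonally in suitable formal coordinates, and the mirrors through the point are coordinate hyperplanes. This gives the first assertion.

Let $\Sigma\neq\varnothing$ be the set of fixed points of $H$. At $x\in\Sigma$ the group $H$ acts faithfully and diagonally on $T_xX$, hence as the full group $\mu_q^n$. So $\Sigma$ is finite, and exactly $n$ mirrors pass through $x$. Call a one-dimensional stratum of $(X,D)$ an \emph{axis} if it meets $\Sigma$. The tangent lines of the $n$ axes through $x$ span $T_xX$.

\emph{Every axis $C$ contains at least two points of $\Sigma$.} Indeed, $C$ is a smooth $H$-invariant curve, on which $H$ acts through a cyclic group of order $q$. Let $p$ be the prime dividing $q$. The cyclic cover $C/pH\to C/H$ of degree $p$ is branched exactly at the images of the points of $C\cap\Sigma$. The local monodromies of an abelian cover have trivial product, so there cannot be exactly one branch point.

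This proves the proposition for $n=1$. Let $n\geq2$, and suppose that $K_X+D$ is not pseudo-effective. Forget the group and run a $(K_X+D)$-minimal model program with scaling of an ample divisor. It passes through $\QQ$-factorial dlt pairs $(X_j,D_j)$. By \cite[Corollary 1.3.3]{BCHM}, applied to a small klt perturbation, it ends with a contraction of fibre type.

Assume that $X\dashrightarrow X_j$ is an isomorphism near $\Sigma$, and let $\varphi\colon X_j\to W$ be the next extremal contraction. We claim that $\varphi$ is birational and is an isomorphism near $\Sigma$. By induction the program then never reaches a contraction of fibre type, which is a contradiction.

Let $S\subset X_j$ be the union of the strict transforms of the axes. Each component $C$ of $S$ is a log canonical centre of $(X_j,D_j)$. By dlt adjunction \cite[Section 4.2]{Kol}, the curve $C$ is smooth and $(K_{X_j}+D_j)|_C=K_C+\Delta_C$. Here $\Delta_C$ is effective and has coefficient $1$ at the points of $C\cap\Sigma$. Hence
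\[
(K_{X_j}+D_j)\cdot C\geq-2+2=0,
\]
and $\varphi$ does not contract $C$. So $\varphi|_S$ is finite. By Theorem \ref{thm:vanishing} the map $\mathcal O_W=\varphi_*\mathcal O_{X_j}\to\varphi_*\mathcal O_S$ is surjective, so $\varphi|_S$ is a closed embedding.

For $x\in\Sigma$ we have $T_xS=T_xX_j$. Thus $d\varphi$ is injective at $x$, and $x$ is isolated in its fibre. Since $\varphi$ has connected fibres and $W$ is normal, the claim follows.
\end{proof}

\begin{cor}\label{cor:horizontal}
Let $X$ be a normal projective variety with $K_X$ $\QQ$-Cartier, let $H\subset\Aut(X)$ be toral, and let $D$ be the sum of the mirrors of $H$.
\begin{enumerate}
\item If $f\colon X\to Y$ is a contraction with $\dim Y<\dim X$ and $-K_X$ is $f$-ample, then some mirror dominates $Y$.
\item If $-K_X$ is ample, then the regular functions on $X\setminus D$ generate the field $\kb(X)$.
\end{enumerate}
\end{cor}

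\begin{proof}
Let $\pi\colon\widetilde X\to X$ be an equivariant resolution, and let $\widetilde D$ be the sum of the mirrors on $\widetilde X$. Then $\pi_*\widetilde D=D$.

(1) A general complete intersection curve $C$ in a general fibre lies in the smooth locus of $X$ and moves in a covering family. So $(K_X+D)\cdot C\geq0$ by Proposition \ref{prop:psef}, and $D\cdot C>0$.

(2) The divisor $K_{\widetilde X}+\widetilde D-\pi^*K_X$ is big, and its push-forward is $D$.
\end{proof}

\section{The conic bundle case}\label{sec:cb}

We now bring in the real structure. The next lemma extends the use of conjugate fixed points in \cite[Section 3]{Y16}.

\begin{lem}\label{lem:conic}
Let a finite abelian group $A$ act faithfully on a projective $\kk$-variety $X$ with canonical singularities, and let $f\colon X\to Y$ be an equivariant Mori fibration. Let $E$ be a mirror that dominates $Y$ and is fixed by an element $g$ of order $q$. Then $f$ has relative dimension $1$. Over a dense open subset $Y^\circ\subset Y_{\kb}$ it is the projection $Y^\circ\times\PP^1\to Y^\circ$, and in a suitable coordinate $u$ on $\PP^1$:
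\begin{enumerate}
\item $g$ acts trivially on $Y^\circ$ and multiplies $u$ by a primitive $q$-th root of unity;
\item $E=\{u=0\}$, and $A$ preserves both $E$ and $E'=\{u=\infty\}$;
\item an element of $\Gamma$ preserves $E$ if it fixes $i$, and sends $E$ to $E'$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B$ be the sum of the divisors in the orbit of $E$ under $A\times\Gamma$. It is $\QQ$-Cartier and $f$-ample. All its components dominate $Y$ and are fixed pointwise by $g$. Let $\varepsilon$ be the eigenvalue of $g$ along $E$. Elements of $A$ preserve eigenvalues, while elements of $\Gamma$ that move $i$ invert them. Since $q\geq3$, we have $\varepsilon\neq\varepsilon^{-1}$. So $B=B^++B^-$, where $g$ has eigenvalue $\varepsilon^{\pm1}$ along $B^\pm$ and both parts are nonzero.

Suppose that the relative dimension is at least $2$. Let $X^\circ\subset X_{\kb}$ be the open set where $K_X$ is Cartier. Its complement has codimension at least $3$, because $X$ is canonical \cite[Corollary 5.18]{KM}. A general complete intersection surface in a general fibre therefore lies in $X^\circ$. The restriction of $B$ to this surface is ample, hence connected. Thus $B^+$ and $B^-$ meet at a point $x\in X^\circ$.

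Along each component of $B\cap X^\circ$, the element $g$ acts on the fibres of the line bundle $\mathcal O(-K_X)$ by a constant root of unity. At a general point this constant is the eigenvalue along the component. At $x$ we get $\varepsilon=\varepsilon^{-1}$, a contradiction.

So the geometric generic fibre is $\PP^1$. Since $E$ dominates $Y$, the element $g$ acts trivially on $Y$. It has two fixed points on this fibre, with the distinct eigenvalues $\varepsilon$ and $\varepsilon^{-1}$. They give two rational sections over $\kb$, which must be $B^+=E$ and $B^-=E'$. All the assertions follow.
\end{proof}

\begin{prop}\label{prop:tower}
Let $X$ be a smooth projective real variety, and let $A\subset\Aut(X)$ be a finite abelian group containing a toral subgroup $H$. Let $X\to Z$ be an equivariant surjective morphism to a smooth projective variety, whose generic fibre $F$ is rationally connected of dimension $m$. Let $H_F\subset H$ be the kernel of the action on $Z$. Then:
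\begin{enumerate}
\item $\CC(X)=\CC(Z)(u_1,\dots,u_m)$ for some eigenfunctions $u_j$ of $A$;
\item $H/H_F$ is toral on $Z$, and $H_F$ is toral on $F$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Theorem \ref{thm:mmp} gives a terminal model $X'$ with a Mori fibration $X'\to Y$ over $Z$. By Corollary \ref{cor:horizontal}(1), a mirror of $H$ dominates $Y$. Let $g\in H$ be an element of order $q$ fixing it. By Lemma \ref{lem:conic},
\[
\CC(X)=\CC(Y)(u),\qquad a(u)=c_au,\quad c_a\in\CC(Y)^*\quad(a\in A).
\]
The kernel $N$ of the action of $A$ on $Y$ acts on $u$ by a faithful character. Extend it to a character $\chi$ of $A$. Then $c_a/\chi(a)$ is a cocycle of $A/N$ with values in $\CC(Y)^*$. By Hilbert's Theorem 90 we can rescale $u$ so that it becomes an eigenfunction.

Since $N$ is cyclic, $H\cap N=\langle g\rangle$. So the image of $H$ in $\Aut(Y)$ is $(\ZZ/q\ZZ)^{\dim Y}$, and it is toral by Theorem \ref{thm:fixed}(1). The generic fibre of $Y\to Z$ is rationally connected. The inductive hypothesis, applied to a smooth $(A/N)$-model of $Y$ over $Z$, gives (1) and the first half of (2).

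It follows that $H_F\cong(\ZZ/q\ZZ)^m$. By (1), its action on the geometric generic fibre is birational to a diagonal action on $\PP^m$, so it is toral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(1)]
Use Corollary \ref{cor:toral} and Proposition \ref{prop:tower} with $Z=\Spec\RR$. Take $A=\mathcal H$, or $A=G$ if $G$ is abelian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Let $P$ be the $p$-group, acting on a smooth model $X$, and let $r$ be its minimal number of generators. The Frattini quotient $A=P/\Phi(P)\cong(\ZZ/p\ZZ)^r$ acts faithfully on a smooth model of the rationally connected variety $X/\Phi(P)$.

Suppose that $r\geq n+\lfloor n/(p-1)\rfloor$. By Theorem \ref{thm:fixed}(3), the group $A$ contains a toral subgroup, with $q=p$. Proposition \ref{prop:tower} then embeds $A$ in $(\CC^*)^n$, so $r\leq n$. This proves the bound. If $p\geq(n+3)/2$, then $\lfloor n/(p-1)\rfloor\leq1$, and the bound equals $n$. Finally, $\SO_2(\RR)^n$ acts faithfully on $(\PP^1_\RR)^n$.
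\end{proof}

\section{Fano varieties}\label{sec:fano}

The conic bundles of Lemma \ref{lem:conic} carry the birational action $u\mapsto tu$ of $\Gm$. We first show that on a Fano variety such an action is regular.

\subsection{From rotations to torus actions}

\begin{lem}\label{lem:regular}
Let $X$ be a Fano variety of dimension $n$ over $\kb$, containing an open subset $Y^\circ\times\PP^1$. Let $u$ be a coordinate on $\PP^1$. Suppose that $u\mapsto\varepsilon u$ extends to an automorphism $g$ of $X$, where $\varepsilon$ is a primitive $q$-th root of unity. Then the action $u\mapsto tu$ of $\Gm$ extends to $X$.
\end{lem}

\begin{proof}
Put $K_0=\kb(Y^\circ)$ and $\xi=u\,\partial/\partial u$. Fix $l>0$ such that $-lK_X$ is very ample. Suppose that $\xi$ has a pole along a prime divisor $E\subset X$, and put $v=\ord_E$. Let $\delta\geq1$ be the order of the pole of $\xi$ as a section of $T_X(-\log E)$. Then
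\begin{equation}\label{eq:delta}
v(\xi\phi)\geq v(\phi)-\delta\qquad\text{for all }\phi\in\kb(X).
\end{equation}

\emph{Step 1: a second valuation.} The divisor $E$ misses $Y^\circ\times\PP^1$, so $v$ is nontrivial on $K_0$. Its restriction to $K_0$ is therefore a multiple of a divisorial valuation. Choose $t_1\in K_0$ with $e=v(t_1)>0$, and choose $t_2,\dots,t_{n-1}\in K_0$ of value $0$ with algebraically independent residues. Define a valuation $w$ of $\kb(X)=K_0(u)$ by
\[
w\Big(\sum a_ju^j\Big)=\min_j v(a_ju^j),\qquad a_j\in K_0.
\]
The functions $t_2,\dots,t_{n-1}$ and $y=u^e/t_1^{v(u)}$ have $w$-value $0$ and algebraically independent residues. So $w=c\cdot\ord_{E_w}$ for a prime divisor $E_w$ over $X$ and an integer $c\geq1$.

For a rational $r$-canonical form $\theta$, define its logarithmic orders by
\[
\ell_v(\theta)=\ord_E\theta+r,\qquad \ell_w(\theta)=c\,(\ord_{E_w}\theta+r).
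\]
Put
\[
\eta=\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_{n-1}}{t_{n-1}},\qquad
\omega=\eta\wedge\frac{du}u=\frac1e\,\eta\wedge\frac{dy}y.
\]
The form $\omega$ has a simple pole with nonzero residue along $E_w$. The form $\eta$ has nonzero residue along $E$, so it has order $0$ as a section of $\Omega^{n-1}_X(\log E)$. At the generic point of $E$, contraction with a generator of $\Omega^n_X(\log E)$ identifies $T_X(-\log E)$ with $\Omega^{n-1}_X(\log E)$. Since $\iota_\xi\omega=\pm\eta$, we obtain
\begin{equation}\label{eq:omega}
\ell_w(\omega)=0,\qquad\ell_v(\omega)=\delta.
\end{equation}

\emph{Step 2: comparison of the two valuations.} The space $H^0(X,-lK_X)$ is spanned by eigenvectors of $g$. Choose an eigenvector $s$ that does not vanish on the centre of $w$, and regard $\theta=1/s$ as a rational $l$-canonical form. As $X$ is canonical, $\ell_w(\theta)\geq cl\geq l$. As $s$ is regular, $\ell_v(\theta)\leq l$.

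Write $\theta=\omega^{l}/P$. By \eqref{eq:omega}, the inequality $\ell_w(\theta)\geq\ell_v(\theta)$ reads
\begin{equation}\label{eq:lower}
v(P)-w(P)\geq l\delta.
\end{equation}
On the other hand, $s$ is regular on $Y^\circ\times\PP^1$, so $P=\sum_{j=-l}^{l}a_ju^j$ with $a_j\in K_0$. Since $s$ is an eigenvector of $g$, the exponents that occur are congruent modulo $q$. Their number $N$ therefore satisfies $N-1\leq2l/q$.

We have $\xi^rP=\sum_j j^ra_ju^j$. Inverting a Vandermonde matrix, we write each term $a_ju^j$ as a $\QQ$-linear combination of $P,\xi P,\dots,\xi^{N-1}P$. By \eqref{eq:delta},
\[
v(P)-w(P)\leq(N-1)\delta\leq\frac{2l}{q}\,\delta<l\delta,
\]
which contradicts \eqref{eq:lower}.

\emph{Step 3: the action.} Thus $\xi$ is regular on the smooth locus of $X$, and the Lie derivative along $\xi$ preserves $H^0(X,-lK_X)$. Write the elements of this space as $P\cdot(\eta\wedge du/u)^{-l}$, where $\eta$ is now any nonzero top form on $Y^\circ$. The Lie derivative acts by $P\mapsto\xi P$. So the space is graded by the degree in $u$, that is, it is stable under $\Gm$. Since $-lK_X$ is very ample, the action of $\Gm$ is regular.
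\end{proof}

The following statement needs no assumption on the rank of the group.

\begin{prop}\label{prop:circle}
Let a finite abelian group $A$ act faithfully on a Fano variety $X$ over $\kk$, and let $E$ be a mirror. Then there are a mirror $E'$ and a homomorphism $\lambda\colon\Gm\to\Aut(X_{\kb})$ commuting with $A$, with the following properties. The group $\Gm$ fixes $E$ and $E'$ pointwise, with weights $1$ and $-1$ on the normal lines. An element of $\Gamma$ preserves $E$ if it fixes $i$, and sends $E$ to $E'$ otherwise.
\end{prop}

\begin{proof}
Let $X_1\to X$ be a small $A\QQ$-factorial modification, and let $B$ be the sum of the divisors on $X_1$ in the $(A\times\Gamma)$-orbit of $E$. As $-K_{X_1}$ is nef and big, for a small rational $\alpha>0$ there is an invariant klt boundary $\Delta$ with $K_{X_1}+\Delta\sim_\QQ-\alpha B$. Theorem \ref{thm:mmp} gives a birational contraction $X\dashrightarrow X'$ and a Mori fibration $X'\to Y$ for which the transform of $B$ is relatively ample. Since $B$ is a single orbit, $E$ is not contracted and dominates $Y$.

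We check that $X'$ is canonical. Let $V$ be a prime divisor over $X'_{\kb}$. For $l$ large and divisible, choose $lM\in|-lK_{X_{\kb}}|$ not containing the centre of $V$ on $X_{\kb}$, and let $M'$ be the transform of $M$ on $X'_{\kb}$. The divisors $-lM$ and $-lM'$ are the divisors of the same rational $l$-canonical form, so the two pairs have the same discrepancies. Hence
\[
a(V,X')\geq a(V,X',M')=a(V,X,M)=a(V,X)\geq0.
\]

So Lemma \ref{lem:conic} applies to $X'\to Y$. The map $X'\dashrightarrow X$ is an open embedding outside a subset of codimension at least $2$, and this subset does not dominate $Y$. After shrinking $Y^\circ$, we may therefore regard $Y^\circ\times\PP^1$ as an open subset of $X_{\kb}$. Lemma \ref{lem:regular} gives the action $\lambda$. It commutes with $A$, because $A$ preserves $\kb(Y)$ and multiplies $u$ by elements of this field.
\end{proof}

\subsection{The toric structure}

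\begin{thm}\label{thm:toric}
Let $X$ be a Fano variety of dimension $n$ over $\kk$, and let $H\subset\Aut(X)$ be toral. Then the identity component $T$ of the centralizer of $H$ in $\Aut(X)$ is isomorphic to $(\SO_2)^n$ over $\kk$. It has an open orbit on $X$, and $H=T[q]$.
\end{thm}

\begin{proof}
The group $T$ is linear, since it preserves $-K_X$. If it is not a torus, then $T_{\kb}$ contains the additive group $\mathbb G_a$. Take a $(T\times H)$-equivariant resolution $\widetilde X$ of $X_{\kb}$. The sum $\widetilde D$ of its mirrors is $\mathbb G_a$-invariant. The orbits through a small general transversal slice $W$ give a dominant generically finite morphism $\Psi\colon\PP^1\times W\to\widetilde X$ with $\Psi^{-1}(\widetilde D)\subset\{\infty\}\times W$. Logarithmic forms pull back to logarithmic forms, so $K_{\widetilde X}+\widetilde D$ has degree at most $-1$ on the closure of a general orbit. This contradicts Proposition \ref{prop:psef}. So $T$ is a torus.

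By Proposition \ref{prop:circle}, each mirror $E$ is fixed pointwise by a cocharacter $\lambda_E$ of $T$ of normal weight $1$. This cocharacter is unique, since a torus acting trivially on the tangent space at a smooth fixed point acts trivially. Hence $\gamma(\lambda_E)=\lambda_{\gamma(E)}$ for $\gamma\in\Gamma$. The right-hand side equals $\lambda_E$ if $\gamma(i)=i$, and $\lambda_E^{-1}$ otherwise. Let $T_1\subset T$ be the subtorus generated by all the $\lambda_E$. It is defined over $\kk$, and $\Gamma$ acts on its character lattice through the sign character of $\kk(i)/\kk$. Thus $T_1$ is a power of $\SO_2$.

Let $U\subset X_{\kb}$ be the complement of the mirrors. A nonzero $T_1$-invariant rational function has order $0$ along each mirror $E$, because it is invariant under $\lambda_E$. So the invariant regular functions on $U$ are constant. Let $\phi,\psi\in\mathcal O(U)$ be nonzero eigenfunctions of $T_1$ of the same weight, and let $\gamma\in\Gamma$ move $i$. Then $\gamma(\phi)$ has the opposite weight. The products $\phi\,\gamma(\phi)$ and $\psi\,\gamma(\phi)$ are therefore constant, and so is $\phi/\psi$.

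Thus all weight spaces of $\mathcal O(U)$ have dimension at most $1$, and the transcendence degree of $\mathcal O(U)$ is at most $\dim T_1$. By Corollary \ref{cor:horizontal}(2), we have $\dim T_1\geq n$. A faithful action of a torus is generically free. So $T=T_1$ has dimension $n$ and has an open orbit. An automorphism commuting with $T$ acts on this orbit by a translation. Hence $H\subset T$, and $H=T[q]$.
\end{proof}

We shall use Minkowski's lemma: an element of finite order in $\GL_n(\ZZ)$ that is trivial modulo $q\geq3$ is trivial.

\begin{proof}[Proof of Theorem \ref{thm:fano}]
Apply Theorem \ref{thm:toric} to the subgroup $H\subset\mathcal H$ of Corollary \ref{cor:toral}. The group $\mathcal H$ normalizes $T$ and centralizes $T[q]$. By Minkowski's lemma it centralizes $T$. So $\mathcal H\subset T$, and $\mathcal H=T[d]$.
\end{proof}

\section{Arbitrary finite groups}\label{sec:general}

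The torus $T$ was defined in terms of $H$. In the presence of real points it can be recovered from any finite group containing $H$.

\begin{lem}\label{lem:intrinsic}
In the situation of Theorem \ref{thm:toric}, suppose that $X$ has a point over a real closed field $R\supset\kk$. Let $N$ be a finite group of $\kk$-automorphisms of $X$ containing $H$, and let $Q$ be the group generated by the squares of the elements of $N\cap\Aut^0(X)$. Then $T$ is the identity component of the centralizer of $Q$ in $\Aut(X)$.
\end{lem}

\begin{proof}
Some element of $\Gamma$ acts on the cocharacter lattice as $-1$. So the set of primitive generators of the rays of the fan of $X_{\kb}$ is centrally symmetric.

The group $\Aut^0(X_{\kb})$ is generated by $T$ and the root subgroups, see \cite{Dem} and, for singular projective toric varieties, \cite{BG}. A root is a character $\beta$ such that $\langle\beta,\nu_0\rangle=-1$ for one ray generator $\nu_0$ and $\langle\beta,\nu\rangle\geq0$ for all the others. By symmetry, $\langle\beta,\nu\rangle=0$ for $\nu\neq\pm\nu_0$. So the cocharacter lattice is $\ZZ\nu_0\oplus\beta^\perp$, the anticanonical polytope splits off a segment, and $X_{\kb}$ splits off a factor $\PP^1$. Repeating this, we get
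\[
X_{\kb}\cong X'\times(\PP^1)^a,\qquad\Aut^0(X_{\kb})=T'\times(\PGL_2)^a,
\]
where $T'$ is the torus of a toric variety $X'$ without roots.

The group $\Gamma$ preserves each pair of roots $\pm\beta$, so each factor $\PGL_2$ is defined over $\kk$. The stabilizer of an $R$-point of $X$ in this factor is a Borel subgroup defined over $R$. Hence the factor is split over $R$, and the projection of $N\cap\Aut^0(X)$ to it is cyclic or dihedral.

Since $H=T[q]$, this projection contains an element of order $q\geq3$ that lies in the image of $T$. The projection has a cyclic subgroup of index at most $2$ containing this element. This subgroup centralizes the element, so it also lies in the image of $T$. Therefore $Q\subset T$. The squares of the elements of $T[q]$ project nontrivially to each factor $\PGL_2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(2)]
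Let $H\subset\mathcal H$ be a toral subgroup. The condition $X(\RR)\neq\varnothing$ means that the field $\RR(X)$ is formally real. We construct the tower by induction on $n$, using only this property and the presence of $H$ in $G$.

By Theorem \ref{thm:mmp}, we may replace $X$ by a terminal model with a $G$-equivariant Mori fibration $X\to Z$. Its generic fibre $F$ is a Fano variety over $\kk=\RR(Z)$, of some dimension $m\geq1$. It has a point over a real closure of $\RR(X)$. Let $N$ be the kernel of the action of $G$ on $Z$. By Proposition \ref{prop:tower}, applied to smooth models with $A=H$, the group $H\cap N$ is toral on $F$, and the image of $H$ is toral on $Z$.

Theorem \ref{thm:toric} gives a torus $T\cong(\SO_2)^m$ with an open orbit on $F$ and with $T[q]=H\cap N$. The group $G$ acts semilinearly on $F$ and normalizes $N$. By Lemma \ref{lem:intrinsic} it normalizes $T$. The variety $Z$ is rationally connected and $\RR(Z)$ is formally real. So the inductive hypothesis applies to $G/N\subset\Bir(Z)$, and we obtain the tower.

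Let $M_j\cong\ZZ^{m_j}$ be the character lattice of the $j$-th torus. Let $A$ be the kernel of the homomorphism
\[
G\longrightarrow\prod_j\GL(M_j)\subset\GL_n(\ZZ).
\]
The group $\mathcal H$ centralizes the $q$-torsion of each torus, so $\mathcal H\subset A$ by Minkowski's lemma.

After adjoining $i$, the tori split and the torsors become trivial. Taking eigenfunctions for bases of $M_1,M_2,\dots$, we obtain coordinates with
\[
\CC(X)=\CC(u_1,\dots,u_n),\qquad a(u_j)/u_j\in\CC(u_1,\dots,u_{j-1})\quad(a\in A).
\]
Let $v\colon\CC(X)^*\to\ZZ^n$ be the lexicographic valuation that takes first the order in $u_n$, then the order in $u_{n-1}$ of the lowest coefficient, and so on. Its residue field is $\CC$. For $a\in A$ we have $v\circ a=U_a\circ v$, where $U_a$ is a unipotent matrix. As $A$ is finite, $U_a=1$.

Hence the residue of $a(\phi)/\phi$ is defined, and it depends only on $a$ and $v(\phi)$. This gives a homomorphism
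\[
A\longrightarrow\operatorname{Hom}(\ZZ^n,\CC^*)=(\CC^*)^n.
\]
It is injective, because every $a\neq1$ has an eigenfunction with eigenvalue different from $1$. So $A$ is abelian and generated by $n$ elements.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{ex}
Let $W\subset\GL_n(\ZZ)$ be a finite group, and let $p>n+1$ be a prime not dividing $|W|$. The group $G=(\ZZ/p\ZZ)^n\rtimes W$ acts on the $\RR$-rational variety $(\SO_2)^n$ by translations and group automorphisms. Every normal abelian subgroup of $G$ lies in $(\ZZ/p\ZZ)^n$. So the bound on $[G:A]$ given by Theorem \ref{thm:main} is exact for every $n$. For $n=2$ and $W\cong\ZZ/3\ZZ$, these groups belong to the series on the sextic del Pezzo surface found in \cite{Y16}.
\end{ex}

\begin{ex}
The bound $d\geq3$ is optimal. The group $(\ZZ/2\ZZ)^3$ acts on the real quartic threefold $x_0^4=x_1^4+x_2^4+x_3^4+x_4^4$ by changing the signs of $x_2,x_3,x_4$, and it fixes the point $[1:1:0:0:0]$. This Fano variety is not rational over $\CC$ \cite{IM}. Over $\CC$ the same point is fixed by $(\ZZ/4\ZZ)^3$, so the real structure is needed as well.
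\end{ex}

\begin{ex}
For $d=3$ the fixed point cannot be omitted from Theorem \ref{thm:fano}. Identify $\RR^4$ with $\CC^2$, and consider the smooth cubic surface $\operatorname{Re}(z_1^3+z_2^3)=0$ in $\PP^3_\RR$. Multiplying $z_1$ and $z_2$ by cube roots of unity gives a faithful action of $(\ZZ/3\ZZ)^2$, but the surface is not toric.
\end{ex}

\begin{ex}
Real points are needed in Theorem \ref{thm:main}(2). The simple group $\mathfrak A_5\subset\SO_3(\RR)$ acts on the conic $x^2+y^2+z^2=0$, and it contains the subgroup $\ZZ/3\ZZ$, which has maximal rank.
\end{ex}

\end{document}
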